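# A short proof that invertibility sufficient families are exhausting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nistor and Prudhon proved that a family of representations of a separable C\*-algebra detects invertibility if and only if every irreducible representation is weakly contained in a member of the family. We give a short proof from the continuous functional calculus. It also covers their more general case of a first countable primitive ideal space. The same argument gives a criterion valid for all C\*-algebras. We use this criterion to recover their theorem on amenable groupoids without the Effros–Hahn theorem.

## 1. Introduction

Let $A\neq0$ be a C\*-algebra and $\mathcal F$ a set of representations of $A$. If $A$ is unital, put $\tilde A=A$ and $\tilde{\mathcal F}=\mathcal F$. Otherwise let $\tilde A$ be the unitization, extend all representations unitally, and put $\tilde{\mathcal F}=\mathcal F\cup\{\chi\}$, where $\chi:\tilde A\to\mathbb C$ is the character with kernel $A$. The family $\mathcal F$ is called

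- **exhausting** if for every irreducible representation $\pi$ of $A$, some $\phi\in\mathcal F$ satisfies $\ker\phi\subset\ker\pi$;
- **strictly norming** if for every $c\in\tilde A$, some $\phi\in\tilde{\mathcal F}$ satisfies $\|\phi(c)\|=\|c\|$;
- **invertibility sufficient** if $c\in\tilde A$ is invertible exactly when $\phi(c)$ is invertible for all $\phi\in\tilde{\mathcal F}$.

Ideals are closed and two-sided. Representations are taken to be nonzero and nondegenerate. This loses nothing: passing to essential subspaces does not affect the first two properties, nor the third when $A$ is nonunital, and for unital $A$ the third forces nondegeneracy.

**Theorem 1** (Nistor–Prudhon [NP]). *Suppose that $A$ is separable or, more generally, that $\operatorname{Prim}A$ is first countable. Then the following are equivalent:*

*(a) $\mathcal F$ is exhausting;*

*(b) $\mathcal F$ is strictly norming;*

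*(c) $\mathcal F$ is invertibility sufficient.*

### Previous work

Roch [R] proved (b)⇔(c) for all unital C\*-algebras, and Exel [E] simplified his proof. The difficult part of Theorem 1 is that these conditions imply (a). The only proof I know in the literature is the original one [NP, 4.1–4.4]. (Numbering and comparisons refer to the arXiv version.)

That proof constructs an element that peaks at a given primitive ideal, as the limit of a sequence $a_n=f_n(a_{n-1}+c_n)$. The perturbations $c_n$ come from a lemma on states and approximate units, and a new piecewise linear function $f_n$ is used at each step. Four conditions, including a Cauchy estimate, are carried through the induction.

### What is new

The main contribution is the proof in Section 2. We also use a peaking element, but it is simply a sum $\sum 2^{-n}e_n$ of positive contractions. Any finitely many of the $e_n$ fix a common nonzero element, so the sum has norm one. This single identity replaces the perturbation lemma, the varying functions and the inductive estimates. We use no result of [NP], and neither Roch's theorem nor the Kaplansky density or Kadison transitivity theorem.

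Sections 3 and 4 are not needed for Theorem 1. Section 3 characterizes strictly norming families for arbitrary $A$ and recovers the converse that [NP] prove when $\operatorname{Prim}A$ is $T_1$. It also shows that the $T_1$ hypothesis cannot be dropped, contrary to the expectation expressed there. Section 4 reproves the groupoid theorem of [NP] and extends it to inner exact groupoids.

## 2. Proof of Theorem 1

We use three basic facts; see [D, Chapters 1–2].

**(F1)** Representations commute with the continuous functional calculus. In particular, for $c\ge0$ and $t\ge 0$, we have $\phi((c-t)_+)\ne0$ if and only if $\|\phi(c)\|>t$. Also, if $0\le a\le1$, then $\|a\|=1$ if and only if $1-a$ is not invertible.

**(F2)** If $\pi$ is irreducible and $\pi(b),\pi(y)\neq0$, then $\pi(bzy)\ne0$ for some $z\in A$. Indeed, a nonzero vector in the range of $\pi(y)$ is cyclic.

**(F3)** The norm of any element of a nonzero C\*-algebra is attained in some irreducible representation.

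**Lemma 2.** *Let $\pi$ be an irreducible representation of any C\*-algebra $A$, and let $b_1,b_2,\ldots\in A\setminus\ker\pi$. There is a positive $a\in A$ of norm one such that $\|\phi(a)\|<1$ for every representation $\phi$ that annihilates some $b_n$.*

*Proof.* Put $y_0=1\in\tilde A$. Given $y_{n-1}$ with $\pi(y_{n-1})\neq0$, use (F2) and rescale to choose $x_n\in b_nAy_{n-1}$ with $\|\pi(x_n)\|>1$. Define
$$
e_n=\min(x_n^*x_n,\,1)\in A,\qquad y_n=(x_n^*x_n-1)_+\in A .
$$
Then $\pi(y_n)\ne0$ by (F1), so the construction continues.

Since $\min(t,1)=1$ wherever $(t-1)_+\neq0$, we have $y_ne_n=y_n$. Since $(t-1)_+=g(t)\,t$ for a continuous $g$ vanishing on $[0,1]$, we have $y_n\in Ax_n\subset Ay_{n-1}$. These two facts give
$$
y_ne_k=y_n\qquad(1\le k\le n).
$$

Let $a=\sum_{k\ge1}2^{-k}e_k$, a positive contraction. Its $n$th partial sum $a_n$ satisfies $y_na_n=(1-2^{-n})y_n$. As $y_n\neq0$, we get $\|a_n\|\ge1-2^{-n}$, and hence $\|a\|=1$. If $\phi(b_n)=0$, then $\phi(x_n)=0$, so $\phi(e_n)=0$ and $\|\phi(a)\|\le\sum_{k\ne n}2^{-k}<1$. ∎

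*Proof of Theorem 1.* **(c)⇒(a).** Suppose that $\pi$ is irreducible and that $\ker\phi\not\subset\ker\pi$ for all $\phi\in\mathcal F$. We first find $b_1,b_2,\ldots\in A\setminus\ker\pi$ such that every $\phi\in\mathcal F$ annihilates some $b_n$.

- *If $A$ is separable,* take a dense sequence $(c_n)$ in $S=\{c\in A: c\ge0,\ \|\pi(c)\|>1\}$ and put $b_n=(c_n-1)_+$. Then $\pi(b_n)\neq0$ by (F1). Each $\ker\phi$ contains some $c\in S$, namely a multiple of $w^*w$ with $w\in\ker\phi\setminus\ker\pi$. Choose $n$ with $\|c_n-c\|<1$. Then $\|\phi(c_n)\|<1$, so $\phi(b_n)=0$.

- *If $\operatorname{Prim}A$ is first countable,* recall that $J\mapsto\mathcal O(J)=\{Q\in\operatorname{Prim}A:J\not\subset Q\}$ is an order isomorphism from ideals onto open sets. Take a neighbourhood base $\mathcal O(J_n)$ at $\ker\pi$ and any $b_n\in J_n\setminus\ker\pi$. Each $\mathcal O(\ker\phi)$ is a neighbourhood of $\ker\pi$, so $\ker\phi$ contains some $J_n$.

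Let $a$ be given by Lemma 2. Then $1-a$ is not invertible, while $\phi(1-a)$ is invertible for every $\phi\in\tilde{\mathcal F}$. So (c) fails.

The other two implications are the standard arguments from [NP] and [E]. They hold for every $A$.

**(a)⇒(b).** Given $c\in\tilde A$, take an irreducible representation $\pi$ of $\tilde A$ with $\|\pi(c)\|=\|c\|$. If $\pi(A)=0$, then $\pi=\chi$ and we are done. Otherwise $\pi|_A$ is irreducible, so some $\phi\in\mathcal F$ has $\ker\phi\subset\ker\pi$ in $A$. The inclusion persists in $\tilde A$, because $\phi(w)=0$ implies $\pi(wA)=0$ and hence $\pi(w)=0$. Thus $\pi$ factors through $\phi$, and $\|c\|=\|\pi(c)\|\le\|\phi(c)\|\le\|c\|$.

**(b)⇒(c).** Unital representations preserve invertibility. Conversely, let $c\in\tilde A$ be noninvertible, and rescale so that $\|c\|\le1$. One of $c^*c$ and $cc^*$, call it $h$, is noninvertible, so $\|1-h\|=1$. Some $\phi\in\tilde{\mathcal F}$ then has $\|1-\phi(h)\|=1$. Hence $\phi(h)$ is not invertible, and neither is $\phi(c)$. ∎

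## 3. Arbitrary C\*-algebras

A family is exhausting when, for each irreducible $\pi$, one of its members is nonzero on every element of $A\setminus\ker\pi$. Strict norming turns out to be the countable version of this condition.

**Theorem 3.** *For any $A$, conditions (b) and (c) are equivalent to:*

*(d) for every irreducible representation $\pi$ and every sequence $b_1,b_2,\ldots\in A\setminus\ker\pi$, some $\phi\in\mathcal F$ satisfies $\phi(b_n)\ne0$ for all $n$.*

*Proof.* We have proved (b)⇒(c). If (d) fails, take $a$ from Lemma 2; then $1-a$ violates (c).

Now assume (d), and let $0\neq c\in\tilde A$. Replacing $c$ by a multiple of $c^*c$, we may assume that $c\ge0$ and $\|c\|=1$. If $A$ is nonunital, we may also assume that $\chi(c)<1$. Choose $t_n\in(0,1)$ tending to $1$, with $t_n\ge\chi(c)$ in the nonunital case. Then $b_n=(c-t_n)_+$ lies in $A$.

By (F3) and (F1), some irreducible representation is nonzero on every $b_n$. By (d), so is some $\phi\in\mathcal F$. Then $\|\phi(c)\|>t_n$ for all $n$, so $\|\phi(c)\|=1$. ∎

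For completeness we include the converse part of [NP, Proposition 4.3], essentially with its original proof.

**Proposition 4.** *If $\operatorname{Prim}A$ is $T_1$ and every strictly norming family is exhausting, then $\operatorname{Prim}A$ is first countable.*

*Proof.* Fix $P\in\operatorname{Prim}A$. For each primitive ideal $Q\ne P$, choose an irreducible representation with kernel $Q$. By the $T_1$ property no such $Q$ is contained in $P$. So this family is not exhausting, and it therefore fails (d).

Lemma 2 gives a positive $a$ of norm one with $\|a+Q\|<1$ for all $Q\neq P$. By (F3), $\|a+P\|=1$. By (F1), the sets
$$
V_k=\{Q:\|a+Q\|>1-1/k\}=\{Q:(a-1+1/k)_+\notin Q\}
$$
are open neighbourhoods of $P$. If $P\in\mathcal O(J)$, then $\|a+J\|<1$, by (F3) applied to $A/J$ (or trivially, if $J=A$). For large $k$, no $Q\supset J$ then lies in $V_k$. That is, $V_k\subset\mathcal O(J)$. ∎

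**Example 5.** *Proposition 4 is false without the $T_1$ hypothesis, even for unital $A$.*

Let $X$ be a compact Hausdorff space that is not first countable, such as $[0,1]^{\mathbb R}$. Let $C(X)$ act by multiplication on $H=\ell^2(X\times\mathbb N)$, and put $A=C(X)+\mathcal K(H)$. Since $C(X)\cap\mathcal K(H)=0$, we have $A/\mathcal K(H)\cong C(X)$. So $\operatorname{Prim}A$ contains $X$ as a subspace and is not first countable.

Every nonzero ideal of $A$ contains $\mathcal K(H)$, because $\mathcal K(H)\,w\,\mathcal K(H)$ contains all rank-one operators when $w\ne0$. A strictly norming family has a member that is nonzero on $\mathcal K(H)$. This member is faithful, so the family is exhausting.

## 4. Regular representations of groupoids

Let $G$ be a locally compact Hausdorff groupoid with a Haar system, unit space $M$, and source and range maps $s,r$. For $x\in M$, let $\lambda_x$ be the regular representation of $C_r^*(G)$ on $L^2(s^{-1}(x))$.

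Nistor and Prudhon [NP, Theorem 3.18] proved that $\{\lambda_x\}$ is exhausting when $G$ is second countable and amenable. This extended Exel's invertibility criterion for étale groupoids [E]. Both proofs rely on the generalized Effros–Hahn theorem of Ionescu and Williams [IW]. Austin and Zhang [AZ] later extended the invertibility criterion to a $\sigma$-compact amenable setting.

We verify (d) directly. The argument is a variant of the classical Baire category argument that attaches an orbit closure to a primitive ideal; see [SW, §2].

For $b\in C_r^*(G)$, put $W(b)=\{x\in M:\lambda_x(b)\neq0\}$. This set is invariant, because units in the same orbit have unitarily equivalent regular representations. It is open, because $x\mapsto\langle\lambda_x(b)\xi,\eta\rangle$ is continuous for $\xi,\eta\in C_c(G)$, and such functions restrict to a dense subspace of each $L^2(s^{-1}(x))$.

For an open invariant set $U\subset M$, the closure $I_U$ of $C_c(s^{-1}(U))$ is an ideal of $C_r^*(G)$, and $\lambda_x(I_U)=0$ for $x\notin U$. The groupoid is **inner exact** if
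$$
I_U=\bigcap_{x\in M\setminus U}\ker\lambda_x\qquad\text{for every open invariant } U.
$$

Second countable amenable groupoids are inner exact and satisfy $C^*(G)=C_r^*(G)$, by two standard results:

- The sequence $0\to C^*(G|_U)\to C^*(G)\to C^*(G|_{M\setminus U})\to0$ is exact [MRW, Lemma 2.10].
- If $G$ is amenable, then so is $G|_{M\setminus U}$, and the full and reduced C\*-algebras of an amenable groupoid coincide [AR, Propositions 5.1.1 and 6.1.8].

The next theorem therefore contains [NP, Theorem 3.18].

**Theorem 6.** *If $G$ is inner exact, then $\{\lambda_x:x\in M\}$ is strictly norming and invertibility sufficient for $C^*_r(G)$. If $G$ is also second countable, this family is exhausting.*

*Proof.* Let $\pi$ be an irreducible representation of $C_r^*(G)$. Let $U$ be the union of all open invariant sets $V$ with $\pi(I_V)=0$. A partition of unity shows that $\pi$ vanishes on $C_c(s^{-1}(U))$, and hence on $I_U$. Since $\pi\neq0$, the closed invariant set $Y=M\setminus U$ is nonempty.

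We claim that $W(b)\cap Y$ is dense in $Y$ whenever $\pi(b)\ne0$. Let $O\subset M$ be an open set meeting $Y$. Its saturation $V=r(s^{-1}(O))$ is invariant, and it is open because a groupoid with a Haar system has an open range map. As $V\not\subset U$, we have $\pi(I_V)\neq0$. By (F2), some $w\in I_V$ satisfies $\pi(wb)\ne0$, so $wb\notin I_U$. Inner exactness gives $x\in Y$ with $\lambda_x(wb)\neq0$. Then $x\in V\cap W(b)\cap Y$. The orbit of $x$ thus meets $O$ and lies in $W(b)\cap Y$, which proves the claim.

Given $b_1,b_2,\ldots\notin\ker\pi$, Baire's theorem in the locally compact Hausdorff space $Y$ yields a point $x\in\bigcap_nW(b_n)$. This is condition (d), so Theorem 3 gives the first assertion. If $G$ is second countable, then $C_r^*(G)$ is separable, and Theorem 1 gives the second. ∎

## References

[AR] C. Anantharaman-Delaroche and J. Renault, *Amenable groupoids*, Monogr. Enseign. Math. 36, Geneva, 2000.

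[AZ] K. Austin and J. Zhang, *Limit operator theory for groupoids*, arXiv:1903.08442.

[D] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[E] R. Exel, *Invertibility in groupoid C\*-algebras*, arXiv:1302.1728.

[IW] M. Ionescu and D. P. Williams, *The generalized Effros–Hahn conjecture for groupoids*, Indiana Univ. Math. J. 58 (2009), 2489–2508.

[MRW] P. S. Muhly, J. Renault and D. P. Williams, *Continuous-trace groupoid C\*-algebras. III*, Trans. Amer. Math. Soc. 348 (1996), 3621–3641.

[NP] V. Nistor and N. Prudhon, *Exhausting families of representations and spectra of pseudodifferential operators*, arXiv:1411.7921. Published as *Exhaustive families of representations and spectra of pseudodifferential operators*, J. Operator Theory 78 (2017), 247–279.

[R] S. Roch, *Algebras of approximation sequences: structure of fractal algebras*, in: Singular integral operators, factorization and applications, Oper. Theory Adv. Appl. 142, Birkhäuser, 2003, 287–310.

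[SW] A. Sims and D. P. Williams, *The primitive ideals of some étale groupoid C\*-algebras*, arXiv:1501.02302.
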